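\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[bookmarks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{eg}[thm]{Example}

\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ind}{\operatorname{Ind}}

\title[Powers of Young permutation modules]{On the complexities and Young summands of the powers of Young permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^\lambda$ be a Young permutation module for $\sym{n}$ in characteristic $p$. We give a closed formula for the complexity of every exterior power $\Lambda^aM^\lambda$. Jiang showed that the complexity of $\Lambda^2M^\lambda$ is attained by a Young module summand. We prove that this holds for $\Lambda^aM^\lambda$, for all $\lambda$, if and only if $p=2$ or $a<p$. For odd $p$ and each $\lambda$, it holds for all but polynomially many values of $a$, and there is always a summand of the largest complexity with the vertex of a Young module. We also list all the Young module summands of $S^aM^\lambda$ once $a$ reaches an explicit bound, which is attained. This answers the symmetric power part of a question of Jiang in all but at most $n^3$ degrees.
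\end{abstract}

\maketitle

\section{Introduction}
Let $\F$ be a field of characteristic $p>0$. The complexity $c_G(M)$ of a module $M$ for a finite group $G$ was introduced by Alperin and Evens \cite{AE}. For the symmetric group $\sym{n}$, Hemmer and Nakano \cite{HN} computed it for the Young permutation modules $M^\lambda$ and the Young modules $Y^\lambda$. Danz and Lim \cite{DL} did so for the signed Young modules of Donkin \cite{Donkin}.

Throughout, $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ is a partition of $n$ with $\ell\geq 2$, and $a$ is a positive integer. Put
\[
d=\dim_\F M^\lambda,\qquad r=\sum_{i=1}^\ell\lfloor\lambda_i/p\rfloor,\qquad m=\lfloor n/p\rfloor .
\]
We write $N\mid M$ if $N$ is isomorphic to a direct summand of $M$, and $\nu_p$ for the $p$-adic valuation.

The powers $S^aM^\lambda$ and $\Lambda^aM^\lambda$ were studied by Jiang \cite{Jiang}. He proved that $c_{\sym{n}}(S^aM^\lambda)=\min\{r+\nu_p(a),m\}$ \cite[Lemma 3.8]{Jiang}. For the exterior powers, he gave a projectivity criterion and computed the complexity when $a=2$ \cite[Proposition 3.10, Corollary 6.10]{Jiang}. His Theorem B states that each of $S^aM^\lambda$ and $\Lambda^2M^\lambda$ has an explicit Young summand of the largest complexity, that is, of the same complexity as the whole module. We examine these statements for $\Lambda^aM^\lambda$ in the whole range $1\leq a\leq d$.

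Let $\phi_i$ be the number of $\lambda$-tabloids fixed by a product of $i$ disjoint $p$-cycles. It is the coefficient of $x_1^{\lambda_1}\cdots x_\ell^{\lambda_\ell}$ in $(\sum_j x_j^p)^i(\sum_j x_j)^{n-pi}$. Set
\[
f_1=\phi_m,\qquad f_2=\phi_m+m(\phi_{m-1}-\phi_m),
\]
with $f_2=d$ if $m=0$. Let $[a]_q$ be the least non-negative residue of $a$ modulo $q$.

\begin{thmx}\label{T;A}
Let $1\leq a\leq d$. Then
\[
c_{\sym{n}}(\Lambda^aM^\lambda)=\begin{cases}
r+\nu_p(a), &\text{if } r+\nu_p(a)<m,\\
m, &\text{if } r+\nu_p(a)\geq m,\ [a]_p\leq f_1\text{ and }[a]_{p^2}\leq f_2,\\
m-2, &\text{if } p\text{ divides every part of }\lambda\text{ and }[a]_p>f_1,\\
m-1, &\text{otherwise}.
\end{cases}
\]
\end{thmx}

The next result determines the pairs $(p,a)$ to which \cite[Theorem B (ii)]{Jiang} extends. It also gives a substitute that is valid for all pairs.

\begin{thmx}\label{T;B}
Let $1\leq a\leq d$.
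\begin{enumerate}
\item[(i)] The module $\Lambda^aM^\lambda$ has an indecomposable summand of the largest complexity whose vertex is a Sylow $p$-subgroup of a Young subgroup.
\item[(ii)] If $p=2$ or $a<p$, then $Y^\mu\mid\Lambda^aM^\lambda$ and $c_{\sym{n}}(Y^\mu)=c_{\sym{n}}(\Lambda^aM^\lambda)$ for a partition $\mu$ explicitly determined by $\lambda$ and $a$.
\item[(iii)] Let $p$ be odd. If $p\leq a\leq n$, then $\Lambda^aM^{(n-1,1)}$ has no Young summand of the largest complexity. Moreover, $\Lambda^pM^{(p^2-p,p)}$ has no signed Young summand of the largest complexity.
\end{enumerate}
\end{thmx}

Although $d$ can be as large as $n!$, only polynomially many values of $a$ behave as in (iii).

\begin{thmx}\label{T;C}
There is an absolute constant $C\in\mathbb{N}$ with the following property. Let $p$ be odd, $k=c_{\sym{n}}(\Lambda^aM^\lambda)$ and $e=\max\{0,k-r\}$. If $\min\{a,d-a\}\geq n^Cp^e$, then $Y^{\tau+p\eta}$ is a summand of $\Lambda^aM^\lambda$ of complexity $k$ for all $p$-restricted $\tau\vdash n-pk$ and $\eta\vdash k$. In particular, for each $\lambda$, there are at most $n^{C+2}$ values of $a$ for which $\Lambda^aM^\lambda$ has no Young summand of the largest complexity.
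\end{thmx}

At the end of \cite[Section 7]{Jiang}, Jiang asks for all the Young summands of the largest complexity in $S^aM^\lambda$ and in $\Lambda^2M^\lambda$. His Theorem C treats $S^pM^\lambda$, and $\Lambda^2M^\lambda$ for $p=2$, when the non-zero residues of the parts of $\lambda$ modulo $p$ are $p-1$ and $1$. Related decompositions for $\lambda=(n-1,1)$ are given by Turek and Wang \cite{TW}. We find the Young summands of $S^aM^\lambda$ of every complexity when $a$ is not too small.

For a composition $\theta$, put $v_i(\theta)=\sum_j\lfloor\theta_j/p^i\rfloor$. If $\mu\vdash n$ has $p$-adic expansion $\sum_ip^i\mu(i)$, let $\rho(\mu)$ be the partition with $|\mu(i)|$ parts equal to $p^i$ for each $i$. Define
\[
\delta(\lambda,\mu)=\sum_{i\geq1}\max\{0,\,v_i(\rho(\mu))-v_i(\lambda)\}.
\]

\begin{thmx}\label{T;D}
Let $\mu\vdash n$ and $\delta=\delta(\lambda,\mu)$. If $Y^\mu\mid S^aM^\lambda$, then $p^\delta\mid a$. Conversely, if $p^\delta\mid a$ and $a\geq\binom n2p^\delta$, then $Y^\mu\mid S^aM^\lambda$. For no $p$ and no $n\geq 3$ can the factor $\binom n2$ be replaced by a smaller integer.
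\end{thmx}

Corollary \ref{C;question} deduces the answer to Jiang's question on $S^aM^\lambda$ for all but at most $n^3$ values of $a$. We do not settle the remaining degrees or his question on $\Lambda^2M^\lambda$, and we do not list the exceptional values of $a$ in Theorem \ref{T;C}.

Section 2 contains the background and a reduction to one Brauer quotient; the use of Brauer quotients for these modules follows \cite{Jiang}. Theorems \ref{T;A}, \ref{T;B}, \ref{T;C} and \ref{T;D} are proved in Sections 3, 4, 5 and 6 respectively.

\section{Notation and Preliminaries}

\subsection{Brauer quotients and complexities}
Let $M(P)$ denote the Brauer quotient of $M$ at a $p$-subgroup $P$. Let $[M:N]$ denote the multiplicity of an indecomposable module $N$ as a summand of $M$. The following facts are standard; see \cite{Broue} and \cite[Lemmas 2.2, 2.3]{Jiang}.

\begin{lem}\label{L;Broue}
Let $M$ be a $p$-permutation $\F G$-module and $P$ a $p$-subgroup of $G$.
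\begin{enumerate}
\item[(i)] If $P$ permutes a basis of $M$, then the fixed basis elements give a basis of $M(P)$. If $E\unlhd P$, then $M(P)\cong M(E)(P/E)$ as modules for $N_G(E)\cap N_G(P)$.
\item[(ii)] If $M$ is indecomposable, then $M(P)\neq0$ if and only if $P$ lies in a vertex of $M$.
\item[(iii)] The map $N\mapsto N(P)$ is a bijection from the indecomposable $p$-permutation modules with vertex $P$ to the indecomposable projective $\F[N_G(P)/P]$-modules. For such $N$ we have $[M:N]=[M(P):N(P)]$.
\item[(iv)] The complexity of $M$ is the largest rank of an elementary abelian $p$-subgroup $E$ with $M(E)\neq0$.
\end{enumerate}
\end{lem}

\subsection{Modules of symmetric groups}
We have $[M^\theta:Y^\theta]=1$, and every other indecomposable summand of $M^\theta$ is some $Y^\mu$ with $\mu\rhd\theta$ \cite{James}. The ordinary character of $Y^\mu$ is $\chi^\mu$ plus a sum of irreducible characters with more dominant labels. For odd $p$, the signed Young modules are the indecomposable summands of the modules induced from one-dimensional modules of Young subgroups.

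The next theorem goes back to Grabmeier \cite{Grabmeier} and Klyachko \cite{Klyachko}. See also \cite{Erdmann} and, for this form, \cite[Theorem 4]{OD}. Its last assertion is from \cite{HN}.

\begin{thm}\label{T;Young}
Let $\mu\vdash n$ have the $p$-adic expansion $\sum_ip^i\mu(i)$, where each $\mu(i)$ is $p$-restricted. A Sylow $p$-subgroup $P$ of $\sym{\rho(\mu)}$ is a vertex of $Y^\mu$. The action of $N_{\sym{n}}(P)$ on the orbits of $P$ gives a surjection onto $\prod_i\sym{|\mu(i)|}$, and $Y^\mu(P)$ is the inflation of the projective module $Y^{\mu(0)}\boxtimes Y^{\mu(1)}\boxtimes\cdots$. Moreover, $c_{\sym{n}}(Y^\mu)=(n-|\mu(0)|)/p$.
\end{thm}

Regard a $\lambda$-tabloid as a colouring $t$ of the points $1,\ldots,n$ that uses the colour $i$ exactly $\lambda_i$ times. Let $X$ be the set of these colourings. The \emph{content} of a set of points is the composition that counts its points of each colour. Multinomial coefficients decrease along the dominance order. Hence, for a composition $\gamma$ of $N$,
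\begin{equation}\label{E;multi}
\binom N\gamma\geq\binom Nh\quad\text{if $2h\leq N$ and no part of $\gamma$ exceeds $N-h$.}
\end{equation}

The module $\Lambda^aM^\lambda$ has a monomial basis indexed by the $a$-subsets $A$ of $X$. The stabilizer of $A$ acts on the corresponding basis vector by a character $\varepsilon_A$, namely the sign of the induced permutation of $A$, read in $\F$. This character is trivial on $p$-subgroups. So $(\Lambda^aM^\lambda)(P)$ has a monomial basis indexed by the $P$-invariant $a$-subsets. In particular, $c_{\sym{n}}(\Lambda^aM^\lambda)$ is the largest rank of an elementary abelian $p$-subgroup stabilizing an $a$-subset of $X$. Similarly, $(S^aM^\lambda)(P)$ is the permutation module on the $P$-invariant multisets of $a$ tabloids.

\subsection{Levels and words}
Let $0\leq k\leq m$ and $s=n-pk$. Divide the points into $k$ \emph{blocks}, each identified with $\F_p$, and a \emph{remainder} of $s$ points. Let $E_k$ be the group of order $p^k$ generated by the translations of the individual blocks. With $U=\F_p^\times$ and $B=U^k$, we have
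\[
W:=N_{\sym{n}}(E_k)/E_k=B\rtimes(\sym{k}\times\sym{s}).
\]

A block is \emph{mixed} in $t\in X$ if $t$ is not constant on it. The \emph{level} of $t$ is its number of mixed blocks. A tabloid of level $j$ lies in an $E_k$-orbit of size $p^j$, and the least level is $\max\{0,k-r\}$. Let $F_k(j)$ be the number of tabloids of level less than $j$. Then $F_m(1)=f_1$ and $F_m(2)=f_2$.

A \emph{necklace} is a colouring of $\F_p$ up to translation. The group $U$ acts on necklaces and preserves their contents. We identify an $E_k$-orbit on $X$ with a \emph{word} $\omega=(\omega_1,\ldots,\omega_{k+s})$, whose first $k$ letters are necklaces and whose last $s$ letters are colours. An $E_k$-invariant subset $A$ of $X$ is thus also a set of words. Let $W_A$ be its stabilizer in $W$.

Let $Q$ be a $p$-subgroup of $\sym{k}$ and $P=E_k\rtimes Q$. Elements of $P\setminus E_k$ move at least $p^2$ points, so $E_k$ is the subgroup generated by the $p$-cycles in $P$. Therefore $N_{\sym{n}}(P)\leq N_{\sym{n}}(E_k)$ and, for any $p$-permutation module $M$,
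\begin{equation}\label{E;trans}
N_{\sym{n}}(P)/P=N_W(Q)/Q,\qquad M(P)\cong M(E_k)(Q).
\end{equation}
As $B$ is a normal $p'$-subgroup of $W$, the fixed space $M(E_k)^B$ is a summand of $M(E_k)$. We view it as a module for $\sym{k}\times\sym{s}$. The following reduction is in the spirit of those for $p$-Kostka numbers in \cite{Klyachko,GLOW}.

\begin{lem}\label{L;reduction}
Let $\eta\vdash k$ and let $\tau\vdash s$ be $p$-restricted.
\begin{enumerate}
\item[(i)] For any $p$-permutation $\F\sym{n}$-module $M$, we have $[M:Y^{\tau+p\eta}]=[M(E_k)^B:Y^\eta\boxtimes Y^\tau]$. The Young modules of complexity $k$ are exactly the modules $Y^{\tau+p\eta}$.
\item[(ii)] Let $A$ be an $E_k$-invariant $a$-subset of $X$ such that $\varepsilon_A$ is trivial on $W_A\cap B$. Let $H$ be the image of $W_A$ in $\sym{k}\times\sym{s}$. Then $\Ind_H^{\sym{k}\times\sym{s}}\varepsilon_A$ is a summand of $(\Lambda^aM^\lambda)(E_k)^B$.
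\end{enumerate}
\end{lem}
\begin{proof}
Let $Q$ be a vertex of $Y^\eta$ and $V$ the inflation of $Y^\eta\boxtimes Y^\tau$ to $W$. Then $V$ is indecomposable with vertex $Q$. By Theorem \ref{T;Young}, $P=E_k\rtimes Q$ is a vertex of $Y^{\tau+p\eta}$. Moreover, $V(Q)$ and $Y^{\tau+p\eta}(P)$ are both the inflation of $Y^\tau\boxtimes Y^{\eta(0)}\boxtimes Y^{\eta(1)}\boxtimes\cdots$. Applying Lemma \ref{L;Broue} (iii) in $\sym{n}$ and in $W$, together with \eqref{E;trans}, we get
\[
[M:Y^{\tau+p\eta}]=[M(P):V(Q)]=[M(E_k):V].
\]
This and the last assertion of Theorem \ref{T;Young} give (i). For (ii), the $W$-orbit of $A$ spans a summand $\Ind_{W_A}^W\varepsilon_A$ of $(\Lambda^aM^\lambda)(E_k)$. Its space of $B$-fixed vectors is the stated module.
\end{proof}

\section{Proof of Theorem \ref{T;A}}
We first decide when $E_k$ stabilizes an $a$-subset of $X$. We then show that no other elementary abelian subgroup does better.

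\begin{lem}\label{L;sum}
Consider a finite family of powers of $p$ with sum $D$, and let $0\leq b\leq D$. Let $F(j)$ be the sum of the members smaller than $p^j$. If $b$ is the sum of a subfamily, then $[b]_{p^j}\leq F(j)$ for all $j$. Conversely, suppose that this inequality holds whenever $p^j$ is a member. Then the greedy algorithm, which examines the members in decreasing order and takes each one that fits, yields a subfamily with sum $b$.
\end{lem}
\begin{proof}
The first statement follows by reduction modulo $p^j$. For the second, remove a largest member $p^j$. If $b\geq p^j$, replace $b$ by $b-p^j$, which leaves the relevant residues unchanged. Otherwise $b=[b]_{p^j}\leq F(j)\leq D-p^j$. In both cases the hypotheses hold for the smaller family, and induction applies.
\end{proof}

The next lemma shows that only the residues modulo $p$ and $p^2$ matter. The factor $10/9$ will be used in Section 5.

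\begin{lem}\label{L;growth}
Suppose that some tabloid has level $j$, where $j\geq3$ and $j>k-r$. Then $F_k(j)\geq\frac{10}{9}p^j$.
\end{lem}
\begin{proof}
The tabloid has fewer than $r$ constant blocks. So some colour occurs at least $p$ times outside its constant blocks. Put $h=\min\{j,\max\{p,3\}\}$. Choose $h$ mixed blocks which, together with the remainder, contain $p$ points of this colour. If the chosen blocks have fewer than $p$ such points, exchange points with the remainder until they have exactly $p$. After renaming the colours, the union of the chosen blocks has a content $\gamma$ with
\[
p\leq\gamma_1=\max_i\gamma_i\leq hp-h.
\]
Let $Z$ be the number of colourings of this union with content $\gamma$ in which some block is constant of colour $1$. Translating the other $j-h$ mixed blocks gives $F_k(j)\geq Zp^{j-h}$. So it suffices to prove that $Z\geq\frac{10}{9}p^h$.

Let $\gamma'=(\gamma_1-p,\gamma_2,\ldots)$ and $G=\binom{(h-1)p}{\gamma'}$. Note that $\gamma_i\leq\lfloor hp/2\rfloor$ for $i>1$. We distinguish two cases.

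\emph{Case 1: $p\geq5$, or $p=3$ and $\gamma_1=6$.} No part of $\gamma'$ exceeds $(h-1)p-h$. At most $h-1$ blocks can be constant of colour $1$, so \eqref{E;multi} gives
\[
Z\geq\frac{h}{h-1}\,G\geq\frac h{h-1}\binom{(h-1)p}{h}.
\]
If $h=3$, the right side is $p(p-1)(2p-1)\geq\frac{10}9p^3$. If $h\geq4$, then $h\leq p$, and the right side is at least
\[
\frac{(h-2)^{h-1}}{(h-1)!}\,p^h\geq\frac{(h-2)^2}{h-1}\,p^h\geq\frac43\,p^h.
\]

\emph{Case 2: the remaining cases.} Here $p\leq3$, $h=3$ and $\gamma_1<2p$, so $Z=3G$. By \eqref{E;multi}, $Z\geq3\binom41=12$ if $p=2$, and $Z\geq3\binom62=45$ if $p=3$. Both bounds suffice.
\end{proof}

\begin{lem}\label{L;low}
Let $k<m$.
\begin{enumerate}
\item[(i)] If $k\leq r$, then $F_k(1)\geq p$, unless $k=m-1$ and $p$ divides every part of $\lambda$. In the excepted case, $F_k(1)=f_1$.
\item[(ii)] If $k\leq r+1$ and some tabloid has level $2$, then $F_k(2)\geq p^2$.
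\end{enumerate}
\end{lem}
\begin{proof}
For (i), note that $s\geq p$ and choose a tabloid of level $0$. If its remainder is not constant, then permuting the remainder gives $F_k(1)\geq s$. Suppose that the remainder is constant. As $\ell\geq2$, some block has a different colour. If $s>p$, exchange this block with $p$ points of the remainder to return to the previous situation. If $s=p$, we are in the excepted case. In that case, a tabloid constant on $m-1$ blocks is constant on the other $p$ points, whence $F_{m-1}(1)=f_1$.

For (ii), choose a tabloid constant on the first $k-1$ blocks. Let $R$ be the set of the other points, so that $N=|R|\geq2p$. Every rearrangement of the colours on $R$ has level at most $1$. If no colour occurs more than $N-2$ times in $R$, there are at least $\binom{2p}2\geq p^2$ rearrangements. Otherwise some colour $c$ occurs at least $N-1$ times in $R$. Since level $2$ occurs, $\lambda_c\leq n-2$. So one of the first $k-1$ blocks has another colour. Exchange it with $p$ points of colour $c$ in $R$. Now $c$ occurs between $p-1$ and $N-p$ times in $R$, and there are at least $\binom{2p}{p-1}\geq p^2$ rearrangements.
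\end{proof}

\begin{prop}\label{P;Ek}
Let $1\leq a\leq d$ and $0\leq k\leq\min\{r+\nu_p(a),m\}$. Then $E_k$ stabilizes an $a$-subset of $X$ if and only if neither of the following holds:
\begin{enumerate}
\item[(i)] $k=m$, and $[a]_p>f_1$ or $[a]_{p^2}>f_2$;
\item[(ii)] $k=m-1$, $p$ divides every part of $\lambda$, and $[a]_p>f_1$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma \ref{L;sum} to the sizes of the $E_k$-orbits. Each of (i) and (ii) violates its necessary condition. Conversely, suppose that neither holds, and let $j\geq1$ be a level that occurs. If $j\leq k-r$, then $[a]_{p^j}=0$. If $j>k-r$, then $[a]_{p^j}\leq F_k(j)$ follows from Lemma \ref{L;growth} when $j\geq3$. When $j\leq2$, it follows from Lemma \ref{L;low} and the failure of (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T;A}]
By Proposition \ref{P;Ek}, the claimed value is the largest $k\leq\min\{r+\nu_p(a),m\}$ such that $E_k$ stabilizes an $a$-subset. It remains to prove the upper bound.

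Let $E$ be an elementary abelian $p$-subgroup of rank $k$ that stabilizes an $a$-subset $A$. Some $E$-orbit in $A$ has size at most $p^{\nu_p(a)}$, and the stabilizer of a tabloid in $\sym{n}$ has $p$-rank $r$. So $k\leq r+\nu_p(a)$. Let $p^{e_1},p^{e_2},\ldots$ be the sizes of the orbits of $E$ on points. As $E$ is abelian, it embeds in the product of its regular transitive constituents. Hence
\begin{equation}\label{E;rank}
k\leq\sum_ie_i\leq\sum_i\lfloor p^{e_i}/p\rfloor\leq m.
\end{equation}
It now suffices to show that neither (i) nor (ii) of Proposition \ref{P;Ek} holds.

By \eqref{E;rank}, there are $k$ disjoint $p$-sets of points, each inside an orbit of $E$. A tabloid fixed by $E$ is constant on each of them. So $[a]_p\leq|X^E|\leq F_k(1)$, and this excludes (ii).

Let $k=m$. If $p$ is odd, equality in \eqref{E;rank} forces $e_i\leq1$ for all $i$. Then $E$ is conjugate to $E_m$, which excludes (i).

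Let $p=2$. If $m\geq r+2$, then $4\mid a$. If $m=r+1$, then $2\mid a$ and $f_2\geq2$. In both cases (i) fails. So let $m=r$. Then $f_1\geq1$, and (i) requires $f_2\leq2$. If $n$ is odd, take a tabloid of level $0$ and exchange its remainder point with a point of another colour. This gives a tabloid of level $1$, so $f_2\geq3$. If $n$ is even, all the parts of $\lambda$ are even, and $f_1\geq m$ by \eqref{E;multi}. Thus (i) requires $\lambda=(2,2)$ and $a=3$. But then $E$ is not conjugate to $E_2$, so it is the normal Klein four-subgroup of $\sym{4}$. This group fixes no tabloid, so it stabilizes no $3$-subset, a contradiction.
\end{proof}

\begin{eg}
If $p=2$, the proof shows that $\Lambda^aM^\lambda$ and $S^aM^\lambda$ have the same complexity, except for $\Lambda^3M^{(2,2)}$. Now let $p=5$. For $\lambda=(5,5)$ we have $f_1=2$, so $\Lambda^3M^\lambda$ is projective, whereas $S^3M^\lambda$ has complexity $2$. For $\lambda=(6,5)$ we have $m=2$, $f_1=2$ and $f_2=12$. So $\Lambda^{10}M^\lambda$ has complexity $2$ and $\Lambda^{15}M^\lambda$ has complexity $1$.
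\end{eg}

\section{Proof of Theorem \ref{T;B}}
Let $k=c_{\sym{n}}(\Lambda^aM^\lambda)$. By Section 3, $E_k$ stabilizes an $a$-subset of $X$. We choose such a subset whose stabilizer can be computed. The idea is that of shifted families in extremal set theory \cite{Frankl}.

\begin{nota}\label{N;lex}
Number the necklaces so that each $U$-orbit is an interval of integers. Suppose that the greedy algorithm of Lemma \ref{L;sum} selects $b_j$ orbits of size $p^j$. Let $A$ consist of the lexicographically first $b_j$ words of level $j$, for all $j$. It is an $E_k$-invariant $a$-subset of $X$.

For $1\leq i\leq k+s$, put $\deg(i)=\sum_{\omega\in A}\omega_i$, the sum being over words. Let $H$ be the subgroup of $\sym{k}\times\sym{s}$ that preserves $\deg$. It is conjugate to $\sym{\alpha}\times\sym{\beta}$ for some $\alpha\vdash k$ and $\beta\vdash s$.
\end{nota}

\begin{lem}\label{L;stab}
We have $W_A=(W_A\cap B)\rtimes H$. Every part of $\beta$ is less than $p$.
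\end{lem}
\begin{proof}
Let $\sigma=(i,i')$ be a transposition in $\sym{k}\times\sym{s}$ with $i<i'$. If $\omega\in A$ and $\omega_i\geq\omega_{i'}$, then $\sigma\omega$ has the same level as $\omega$ and is not lexicographically larger. So $\sigma\omega\in A$. Hence every term of the sum
\[
\deg(i')-\deg(i)=\sum_{\omega\in A,\ \sigma\omega\notin A}(\omega_{i'}-\omega_i)
\]
is positive. It follows that $\sigma A=A$ if $\deg(i)=\deg(i')$. Thus $H\leq W_A$.

Let $n_i(x)$ be the number of words in $A$ with $\omega_i=x$. For $i\leq k$, replacing $\omega_i$ by a smaller necklace in its $U$-orbit gives a smaller word of the same level. So $n_i$ is non-increasing on each $U$-orbit. Suppose that an element of $W_A$ sends position $i$ to position $i'$. If $i>k$, then $n_i=n_{i'}$. If $i\leq k$, then $n_{i'}$ arises from $n_i$ by permuting the values within each $U$-orbit. Both functions are non-increasing there, so again $n_i=n_{i'}$. Hence $\deg(i)=\deg(i')$, and the image of $W_A$ in $\sym{k}\times\sym{s}$ lies in $H$.

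Finally, if $\beta_1\geq p$, then a conjugate of $E_{k+1}$ stabilizes $A$. This contradicts the definition of $k$.
\end{proof}

Let $\alpha^\circ$ be obtained from $\alpha$ as follows: whenever $\varepsilon_A$ is non-trivial on the factor $\sym{\alpha_i}$ of $H$, replace the part $\alpha_i$ by $\alpha_i$ parts equal to $1$. Define $\beta^\circ$ from $\beta$ in the same way.

\begin{prop}\label{P;explicit}
Let $p=2$ or $a<p$, and put $\mu=\beta^\circ+p\alpha^\circ$. Then $Y^\mu\mid\Lambda^aM^\lambda$ and $c_{\sym{n}}(Y^\mu)=k$.
\end{prop}
\begin{proof}
We claim that $\varepsilon_A$ is trivial on $W_A\cap B$ and on every factor of $H$ of degree at least $p$. This is clear if $p=2$. If $a<p$, then every word in $A$ has level $0$, so $B$ fixes each tabloid in $A$. Each $p$-cycle in $H$ also fixes each word in $A$. So these words are constant on the support of any factor of $H$ of degree at least $p$. This proves the claim.

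The factors on which $\varepsilon_A$ is non-trivial therefore have order prime to $p$. Hence $V=\Ind_{\sym{\alpha}}^{\sym{k}}\varepsilon_A$ is a summand of $M^{\alpha^\circ}$. By the Littlewood--Richardson rule, the ordinary character of $V$ contains $\chi^{\alpha^\circ}$. The only indecomposable summand of $M^{\alpha^\circ}$ with this constituent is $Y^{\alpha^\circ}$, so $Y^{\alpha^\circ}\mid V$. The same argument applies to $\beta$. By Lemmas \ref{L;stab} and \ref{L;reduction} (ii),
\[
Y^{\alpha^\circ}\boxtimes Y^{\beta^\circ}\mid(\Lambda^aM^\lambda)(E_k)^B.
\]
As $\beta^\circ$ is $p$-restricted, Lemma \ref{L;reduction} (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T;B}]
Write $M=\Lambda^aM^\lambda$. By Lemma \ref{L;stab}, a Sylow $p$-subgroup $Q$ of $H\cap\sym{k}$ is a Sylow $p$-subgroup of $W_A$. The summand $\Ind_{W_A}^W\varepsilon_A$ of $M(E_k)$ is relatively $Q$-projective and has non-zero Brauer quotient at $Q$. So it has a summand with vertex $Q$. By \eqref{E;trans} and Lemma \ref{L;Broue} (iii), $M$ has a summand with vertex $E_k\rtimes Q$. This group is conjugate to a Sylow $p$-subgroup of $\sym{p\alpha}$ and has $p$-rank $k$. This proves (i). Part (ii) is Proposition \ref{P;explicit}.

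For (iii), first let $\lambda=(n-1,1)$ and identify $X$ with the set of points. Then $k=\lfloor a/p\rfloor+\lfloor(n-a)/p\rfloor$. So every $E_k$-invariant $a$-subset contains exactly $\lfloor a/p\rfloor\geq1$ blocks. Such a subset is $B$-invariant. A generator of $U$ acts on a block as a $(p-1)$-cycle, which is odd. Hence $M(E_k)^B=0$, and Lemma \ref{L;reduction} (i) gives the assertion.

Next let $\lambda=(p^2-p,p)$ and $a=p$. Then $m=r=f_1=f_2=p$, so $k=p$. No tabloid has level $1$. Thus the only $E_p$-invariant $p$-subset of $X$ is the set of the $p$ tabloids of level $0$. So $M(E_p)$ is one-dimensional, with $B$ acting trivially and $\sym{p}$ acting by the sign.

Let $N$ be an indecomposable summand of $M$ of complexity $p$. By \eqref{E;rank}, every elementary abelian subgroup of rank $p$ is conjugate to $E_p$, so $N(E_p)=M(E_p)$. By \eqref{E;trans}, a vertex of $N$ contains the transitive group $E_p\rtimes C_p$. So $N$ is not a summand of a module induced from a proper Young subgroup. If $N$ were a signed Young module, it would therefore be the trivial module or the sign module. The first is impossible because $\sym{p}$ acts non-trivially on $N(E_p)$. The second is impossible because $B$ acts trivially on $N(E_p)$.
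\end{proof}

\begin{eg}
Let $p=3$, $\lambda=(3,3,2)$ and $a=2$. Then $k=2$, and $A$ consists of the two tabloids of level $0$. We get $\alpha=\beta=(2)$, $\alpha^\circ=(1^2)$ and $\beta^\circ=(2)$. So $\mu=(5,3)$, which is the partition found in \cite[Section 6]{Jiang}.
\end{eg}

\section{Proof of Theorem \ref{T;C}}
In this section $p$ is odd, $k=c_{\sym{n}}(\Lambda^aM^\lambda)$, and $e=\max\{0,k-r\}$ is the least level. We look for an $E_k$-invariant $a$-subset $A$ with $W_A\leq B$ on which $\varepsilon_A$ is trivial. Symmetries are destroyed by a random choice, as in the theory of asymmetric graphs and hypergraphs \cite{ER,BC}. The additional points are to keep the size equal to $a$ and to control the signs.

The hypothesis of Theorem \ref{T;C} gives $n^C\leq d\leq n^{n-\lambda_1}$. So we may, and do, assume that $n-\lambda_1$, and hence $n$, exceeds any absolute constant that we require.

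\begin{nota}
Let $U_0=\{\pm1\}$ if $\ell=2$ and $p\leq5$, and let $U_0=1$ otherwise. Then $U_0$ fixes every necklace. Call a necklace \emph{asymmetric} if every $2$-element of $U$ fixing it lies in $U_0$. We consider three kinds of \emph{tests} on a word:
\begin{enumerate}
\item[(T1)] two given blocks have different contents;
\item[(T2)] two given points of the remainder have different colours;
\item[(T3)] the necklace on a given block is asymmetric.
\end{enumerate}
There are at most $n^2$ tests. Call $g\in W$ \emph{bad} if $g\notin B$, or if $g$ is a $2$-element of $B\setminus U_0^k$. For each bad $g$, there is a test such that $g$ moves every word passing it. Indeed, use (T1) or (T2) if $g$ moves a position, and (T3) otherwise.
\end{nota}

\begin{lem}\label{L;tests}
There is an absolute constant $K\geq11$ such that each test is passed by at least $n^5$ words of a single level $j\leq e+K$.
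\end{lem}
\begin{proof}
Take a tabloid $t$ of level $e$. A non-constant content is shared by at most $p-1$ blocks of $t$. Otherwise some colour would occur $p$ times in these blocks, and rearranging them would lower the level.

By a \emph{pair} we mean two points of different colours. As $n-\lambda_1$ is large, $t$ has $23$ disjoint pairs and, if $\ell\geq3$, a further triple of points with three different colours. We move these to prescribed places by a permutation of bounded support. First, twenty pairs are placed as follows.
\begin{enumerate}
\item[(a)] If $s\geq n/2$, they go to untested points of the remainder.
\item[(b)] If $s<n/2$ and $p<n^{1/3}$, they go to twenty different untested blocks.
\item[(c)] If $s<n/2$ and $p\geq n^{1/3}$, they go to a single block. This is the first tested block if the test is (T1) or (T3).
\end{enumerate}
The other chosen points are used to pass the test. For (T2), place a pair on the two tested points. For (T1), place a pair in the first tested block. If the two contents are then equal, exchange two differently coloured points, one from each block.

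For (T3), we proceed as follows. If $\ell\geq3$, place the triple in the block and rearrange the block so that each colour forms an interval. If $\ell=2$ and $p\geq7$, place three pairs in the block and rearrange it as the cyclic sequence $1^{x-1}\,2\,1\,2^{y-1}$, where $x,y\geq3$. In both cases there are at least three runs, no two of the same colour and length. A reflection preserves at most two runs, so $-1$ does not fix the necklace. If $\ell=2$ and $p=5$, place two pairs in the block; the stabilizer of the resulting necklace is $U_0$. If $\ell=2$ and $p=3$, every necklace is asymmetric.

We have obtained a word that passes the test, and we have altered at most $K$ blocks of $t$ for an absolute constant $K\geq 11$. Its level is therefore at most $e+K$. It remains to produce many such words of the same level.

In case (a), permuting the untested points of the remainder gives at least $\binom{s-2}{20}$ words, by \eqref{E;multi}.

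In case (b), we have $k>n^{2/3}/2$. At least twenty untested blocks are mixed, and at most $p-1+K$ of them share a non-constant content. So every content is avoided by at least twenty untested blocks. Permuting the untested blocks gives at least $\binom{k-2}{20}$ words.

In case (c), the chosen block still contains nineteen disjoint pairs. Its content thus admits $G\geq\binom p{19}$ colourings. Each reflection fixes at most $\sqrt G$ of them, because the halves of two fixed colourings combine injectively to a colouring of the same content. So at least $G/p-\sqrt G$ necklaces of this content are asymmetric, and we may put any of them on the block.

In each case the number of words is at least $n^5$ for large $n$.
\end{proof}

A \emph{switch} is a pair of disjoint sets of words, called its \emph{sides}, that contain the same number of tabloids. For a set $A$ of words, let $\pi(A)\in\F_2^k$ have as its $i$th coordinate the parity of the number of words in $A$ in which block $i$ is mixed.

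\begin{lem}\label{L;parity}
Let $p=3$ and $\ell=2$. Then the levels $10$ and $11$ each contain at least $n^5$ words. There are $k$ disjoint switches, involving $2k+2$ words of these levels, such that the differences between the values of $\pi$ on their two sides span $\F_2^k$.
\end{lem}
\begin{proof}
Theorem \ref{T;A} gives $k\geq r-2\geq n/3-4$. For $j\in\{10,11\}$, choose $y\in\{j,j+1,j+2\}$ with $y\equiv\lambda_2\pmod3$. Put one or two points of colour $2$ in each of $j$ blocks, using $y$ points in all. Fill $(\lambda_2-y)/3$ further blocks with colour $2$; this is possible as $\lambda_2$ is large and at most $n/2$. So any $j$ blocks are the mixed blocks of some word, and level $j$ has at least $\binom kj\geq n^5$ words.

Take one switch whose sides are one word of level $11$ and three words of level $10$. Its difference has odd coordinate sum. For each $2\leq i\leq k$, take a switch with sides $\{\omega\}$ and $\{(1,i)\omega\}$, where $\omega$ has level $10$ and is mixed at $i$ but not at $1$. There are at least $\binom{k-2}9$ candidates for $\omega$, so all these switches can be chosen disjoint. The last $k-1$ differences span the vectors with even coordinate sum.
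\end{proof}

\begin{proof}[Proof of Theorem \ref{T;C}]
If $p=3$ and $\ell=2$, take the switches of Lemma \ref{L;parity} and call them \emph{parity switches}. Otherwise there are no parity switches. For each test, use Lemma \ref{L;tests} to choose $n^2$ \emph{test switches}, whose sides are two single words of the same level that pass the test. At most $2n^4+2n+2\leq n^5/10$ words are needed, so all the switches can be chosen disjoint. Every level that we use is at most $e+K$ and has at least $n^5$ words, of which at most a tenth are used.

\emph{Step 1: Adjust the size.} Let $z$ be the number of tabloids obtained by taking one side of each switch. Since $p\leq n$ unless $k=0$, we have $z\leq n^{K+5}p^e$. Taking $C\geq K+5$, we get $0\leq a-z\leq d-2z$.

We check the hypothesis of Lemma \ref{L;sum} for the unused words and the number $a-z$. Let $j\geq1$ be a level that occurs. Suppose that no used word has level less than $j$. Then $p^j\mid z$, and the required inequality is $[a]_{p^j}\leq F_k(j)$. This holds because $E_k$ stabilizes an $a$-subset. Otherwise $j>e$ and $F_k(j)\geq n^5$, and the unused words of level less than $j$ contain at least $\frac9{10}F_k(j)$ tabloids. This number is at least $p^j$, by Lemma \ref{L;growth} if $j\geq3$ and because $p\leq n$ if $j\leq2$.

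So there is a set $A_0$ of unused words containing exactly $a-z$ tabloids. Adding one side of each switch to $A_0$ always gives an $E_k$-invariant $a$-subset $A$.

\emph{Step 2: Remove the bad elements.} Fix the sides of the parity switches, and choose the side of each test switch by an independent fair coin. Let $g$ be bad, and take a test such that $g$ moves every word passing it. Pick one word $\omega$ from each of the $n^2$ switches of this test. If $gA=A$, then all the events
\[
\omega\in A\iff g\omega\in A
\]
occur. Each event has probability at most $1/2$ and depends on at most two coins. Each coin affects at most three events. So each event shares a coin with at most four others, and we can select at least $n^2/5$ events depending on disjoint sets of coins. Hence $gA=A$ with probability at most $2^{-n^2/5}$.

There are at most $n!$ bad elements and at most $2^k$ settings of the parity switches, and $2^k\,n!\,2^{-n^2/5}<1$. We can therefore fix the test switches so that no bad element stabilizes $A$, whatever the setting of the parity switches.

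\emph{Step 3: Remove the signs.} Now $W_A\leq B$, and the Sylow $2$-subgroup of $W_A$ lies in $U_0^k$. Suppose that $U_0\neq1$. The element $-1$ on block $i$ fixes every word. It permutes the tabloids of a word with sign $(-1)^{(p-1)/2}$ if block $i$ is mixed, and trivially otherwise. So $\varepsilon_A$ is trivial on $U_0^k$ if $p=5$. If $p=3$, use Lemma \ref{L;parity} to set the parity switches so that $\pi(A)=0$, and the same conclusion holds.

In all cases $\varepsilon_A$ is trivial on $W_A$. By Lemma \ref{L;reduction} (ii), the regular module of $\sym{k}\times\sym{s}$ is a summand of $(\Lambda^aM^\lambda)(E_k)^B$. For $p$-restricted $\eta$ and $\tau$, the module $Y^\eta\boxtimes Y^\tau$ is indecomposable and projective. The first assertion of the theorem now follows from Lemma \ref{L;reduction} (i).

For the second, let $n$ be arbitrary. We always have $p^e\mid a$ and $0\leq e\leq m$. For each $e$, at most $2n^C$ multiples $a$ of $p^e$ in $[1,d]$ satisfy $\min\{a,d-a\}<n^Cp^e$. So there are at most $2(m+1)n^C\leq n^{C+2}$ exceptions.
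\end{proof}

\section{Proof of Theorem \ref{T;D}}
Fix $\mu\vdash n$. Put $\rho=\rho(\mu)$ and $\delta=\delta(\lambda,\mu)$. Let $P$ be a Sylow $p$-subgroup of $\sym{\rho}$ and $N=N_{\sym{n}}(P)$. Call the orbits of $P$ on points \emph{cells}. The group $N$ induces every size-preserving permutation of the cells.

By Sylow's theorem, the smallest $P$-orbit inside an $\sym{\rho}$-orbit $\mathcal{O}$ on $X$ has size equal to the $p$-part of $|\mathcal{O}|$. Moreover, $|\mathcal{O}|$ is the product of the multinomial coefficients of the contents of the cells.

\begin{lem}\label{L;minorbit}
The smallest orbit of $P$ on $X$ has size $p^\delta$.
\end{lem}
\begin{proof}
The stabilizer of a tabloid in $\sym{\rho}$ is conjugate to $\sym{\theta}$, where $\theta$ is a common refinement of $\rho$ and $\lambda$. By Legendre's formula, its index has $p$-adic valuation $\sum_{i\geq1}(v_i(\rho)-v_i(\theta))$. Since $v_i(\theta)\leq w_i:=\min\{v_i(\rho),v_i(\lambda)\}$, this is at least $\delta$.

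Conversely, $w_0=n$ and $w_i\geq pw_{i+1}$. Let $\theta$ have $w_i-pw_{i+1}$ parts equal to $p^i$ for each $i$, so that $v_i(\theta)=w_i$. Place the parts of $\theta$ in the rows of $\lambda$ in decreasing order. When a part $p^i$ is to be placed, each row holds a multiple of $p^i$, and the total is less than $w_ip^i\leq v_i(\lambda)p^i$. So some row has room. Thus $\theta$ refines $\lambda$, and likewise $\rho$. Some tabloid is therefore fixed by a conjugate of $\sym{\theta}$ inside $\sym{\rho}$, and the bound is attained.
\end{proof}

For a multiset $A$ of tabloids and a cell $\Delta$, put
\[
\psi_A(\Delta)=\sum_{t\in A}\sum_{x\in\Delta}t(x).
\]
For a single tabloid $t$, the function $\psi_t$ depends only on the $\sym{\rho}$-orbit of $t$. Let $b_i$ be the number of $2$-subsets $\{x,y\}$ of points such that the smaller of the sizes of the cells of $x$ and $y$ is $p^i$. Then $\sum_ib_i=\binom n2$.

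\begin{lem}\label{L;separate}
For each $i$, there is a $P$-invariant multiset $A_i$ of tabloids such that $|A_i|\leq b_ip^\delta$ and $\psi_{A_i}$ takes distinct values on the cells of size $p^i$.
\end{lem}
\begin{proof}
Let $\Delta_1,\ldots,\Delta_h$ be these cells. We may assume that $h\geq2$, and we distinguish two cases.

\emph{Case 1: There is a $P$-orbit $O$ of size at most $p^{\delta+2i}$ such that $\psi_O$ is not constant on $\Delta_1,\ldots,\Delta_h$.} For $\sigma\in\sym{h}$, choose $g_\sigma\in N$ inducing $\sigma$ on these cells. Consider the multisets $A=\sum_\sigma x_\sigma\,g_\sigma O$. The product
\[
\prod_{j<j'}\bigl(\psi_A(\Delta_j)-\psi_A(\Delta_{j'})\bigr)
\]
is a non-zero homogeneous polynomial of degree $\binom h2$ in the $x_\sigma$. Let $\prod_\sigma x_\sigma^{e_\sigma}$ be a monomial that occurs in it. By the Combinatorial Nullstellensatz \cite[Theorem 1.2]{Alon}, the polynomial is non-zero at some integer point with $0\leq x_\sigma\leq e_\sigma$ for all $\sigma$. The corresponding multiset has size at most $\binom h2p^{\delta+2i}\leq b_ip^\delta$.

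\emph{Case 2: There is no such orbit.} Let $t$ lie in a $P$-orbit of size $p^\delta$. Then $\psi_t$ is constant on $\Delta_1,\ldots,\Delta_h$. Exchanging differently coloured points $x\in\Delta_1$ and $y\notin\Delta_1$ makes it non-constant. The new tabloid is fixed by $P_t\cap P_x\cap P_y$. If the cell of $y$ had size at most $p^i$, this subgroup would have index at most $p^{\delta+2i}$, and we would be in Case 1. It follows that all the cells of size at most $p^i$ are constant in $t$, with a single colour $c$.

Since $\ell\geq2$, some larger cell $\Gamma$ contains $g>0$ points of a colour $c'\neq c$. Put $q=\nu_p(g)$. Changing $u\leq p^q$ of these points to the colour $c$ multiplies the multinomial coefficient of $\Gamma$ by $\binom gu$ and divides it by an integer. By Lucas's theorem, $\binom{g-1}{u-1}$ is prime to $p$. So the valuation increases by at most
\[
\nu_p\binom gu=q-\nu_p(u).
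\]
In particular, exchanging one of these points with a point of $\Delta_1$ gives an $\sym{\rho}$-orbit whose size has valuation at most $\delta+q+i$. As we are not in Case 1, we must have $q>i$. Put $z=p^{q-i}\leq|\Gamma|$.

Let $J$ be a non-empty set of at most $z$ of the cells $\Delta_j$. Exchange all their points with $u=|J|p^i$ points of colour $c'$ in $\Gamma$. The cells in $J$ remain constant, so the new $\sym{\rho}$-orbit contains a $P$-orbit whose size divides $zp^\delta$. Repeating this orbit gives a $P$-invariant multiset $A_J$ of size exactly $zp^\delta$. In each of its members, $\Delta_j$ has colour $c'$ if $\Delta_j\in J$, and colour $c$ otherwise.

For each $1\leq y<h$, split $\{\Delta_1,\ldots,\Delta_y\}$ into $\lceil y/z\rceil$ such sets $J$. Let $A_i$ be the sum of all the resulting multisets $A_J$. The cell $\Delta_j$ belongs to exactly $h-j$ of the sets $J$, so the values $\psi_{A_i}(\Delta_j)$ are distinct. Finally,
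\[
\frac{|A_i|}{p^\delta}=\sum_{y=1}^{h-1}z\Bigl\lceil \frac yz\Bigr\rceil\leq\binom h2+h|\Gamma|\leq b_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T;D}]
If $Y^\mu\mid S^aM^\lambda$, then $(S^aM^\lambda)(P)\neq0$. So there is a $P$-invariant multiset of size $a$, and Lemma \ref{L;minorbit} gives $p^\delta\mid a$.

Conversely, let $p^\delta\mid a$ and $a\geq\binom n2p^\delta$. Let $O$ be a $P$-orbit of size $p^\delta$, and take the multisets $A_i$ of Lemma \ref{L;separate}. Order the cells of each size. After replacing $O$ and each $A_i$ by a suitable translate under $N$, we may assume that $\psi_O$ and all the $\psi_{A_i}$ are non-decreasing on the cells of each size.

Every $|A_i|$ is divisible by $p^\delta$, and $\sum_i|A_i|\leq\binom n2p^\delta\leq a$. So $A=\sum_iA_i+xO$ has size $a$ for some integer $x\geq0$. The function $\psi_A$ is strictly increasing on the cells of each size. Hence the stabilizer $N_A$ of $A$ in $N$ fixes every cell, and
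\[
P\leq N_A\leq N_0:=N\cap\sym{\rho}.
\]
The index of $N_A$ in $N_0$ is thus prime to $p$. Therefore
\[
\Ind_{N_0}^N\F\mid\Ind_{N_A}^N\F\mid(S^aM^\lambda)(P).
\]
The first module is the inflation of the regular module of $\prod_i\sym{|\mu(i)|}$. By Theorem \ref{T;Young}, it has $Y^\mu(P)$ as a summand. So $Y^\mu\mid S^aM^\lambda$ by Lemma \ref{L;Broue} (iii).

For the last assertion, take $\lambda=(n-1,1)$ and $\mu=(1^n)$, so that $\delta=0$. The orbits of the monomials of degree $a$ in $n$ variables decompose $S^aM^\lambda$ into Young permutation modules. The module $Y^{(1^n)}$ occurs only if $M^{(1^n)}$ does. This requires a monomial with distinct exponents, and hence $a\geq\binom n2$.
\end{proof}

\begin{cor}\label{C;question}
Suppose that $a\geq\binom n2p^{\min\{\nu_p(a),\nu_p(d)\}}$, a condition that excludes at most $n^3$ values of $a$. Then $Y^\mu$ is a summand of $S^aM^\lambda$ of the largest complexity if and only if
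\[
\delta(\lambda,\mu)\leq\nu_p(a)\quad\text{and}\quad|\mu(0)|=n-p\min\{r+\nu_p(a),m\}.
\]
\end{cor}
\begin{proof}
By Lemma \ref{L;minorbit}, $\delta(\lambda,\mu)\leq\nu_p(d)$. So Theorem \ref{T;D} applies to every $\mu$ with $\delta(\lambda,\mu)\leq\nu_p(a)$. The condition on $|\mu(0)|$ comes from Theorem \ref{T;Young} and \cite[Lemma 3.8]{Jiang}. The exponent $\min\{\nu_p(a),\nu_p(d)\}$ takes at most $n$ values, since $\nu_p(d)\leq\nu_p(n!)<n$. Each value excludes fewer than $\binom n2$ values of $a$.
\end{proof}

Theorems \ref{T;B} (iii) and \ref{T;C} leave the following open.

\begin{ques*}
What is the least possible constant $C$ in Theorem \ref{T;C}? For odd $p$, which pairs $(\lambda,a)$ outside its range admit a Young summand of $\Lambda^aM^\lambda$ of the largest complexity?
\end{ques*}

\end{document}
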